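\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\title{\bf Connected Operators for Exclusion Processes with Arbitrary Asymmetry, and their Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\alc}{\mathsf{A}}
\newcommand{\bl}{\bar\lambda}

\begin{document}
\maketitle

\begin{abstract}
\normalsize
We extend the formula of Golinelli and Mallick for the connected operators of the totally asymmetric exclusion process to any asymmetry and any number of species. We then prove that this hierarchy is complete: every element of the affine Hecke algebra that commutes with the Markov operator is a polynomial in the connected operators, in a unique way. The same holds for the open segment with arbitrary reservoir rates, and for the exclusion process of every irreducible root system of rank at least two. In each case the connected operators are given explicitly and their degrees are the exponents of the Weyl group.

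\medskip\noindent
Pacs numbers: 02.30.Ik, 02.50.-r, 75.10.Pq.
\end{abstract}

\section{Introduction}

The Asymmetric Simple Exclusion Process (ASEP) is an integrable model of driven particles: its Markov operator $M$ belongs to a commuting family generated by a transfer matrix. The logarithm of this matrix produces extensive conserved quantities $F_k$, called connected operators. For the totally asymmetric process (TASEP) on a ring of $L$ sites, Golinelli and Mallick (2007a, 2007b) expressed each $F_k$ with $k<L$ as a sum of words in the local jump operators, with binomial coefficients. They left the partially asymmetric case open.

Several related results are now available. Explicit charges are known for the isotropic $SU(N)$ chains (Grabowski and Mathieu 1995, Yamada and Fukai 2023) and for the XYZ chain (Nozawa and Fukai 2020, Fukai and Yamada 2026). The closest work is that of Nienhuis and Huijgen (2021) on the Temperley--Lieb algebra, which covers the ASEP with one species. They found a closed form for certain linear combinations of the $F_k$, but not for the $F_k$ themselves. For open chains with general boundary fields, Fendley et al.\ (2025) give a non-local generating function and Baseilhac et al.\ (2025) give an algorithm. Completeness theorems, such as that of Fukai (2024), classify the conserved operators under a restriction on their range.

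The purpose of this paper is to establish two results. The first is a formula without cancellations for the $F_k$, valid for all rates and for any number of species; see equations~(\ref{fk}) and~(\ref{tl}). The second determines \emph{all} the elements of the algebra of jump operators that commute with $M$, with no assumption of locality or of translation invariance. They form a polynomial ring in finitely many connected operators; see equation~(\ref{complete}). The proof treats at once the ring, the open segment and the other affine Dynkin diagrams, including the exceptional ones.

We borrow several ideas. The commuting scattering operators of a root system are due to Cherednik (1992). When all the rates vanish, the Hecke algebra becomes the nilCoxeter algebra, in which Peterson and Lam found a commutative subalgebra that models the homology of the affine Grassmannian (Lam 2008). A Hecke counterpart of it has been studied by Gruber (2026). The existence of a commuting family is therefore not the new point. What we add is its explicit connected generators, and the fact that commutation with $M$ alone characterizes it. The hook words that we use come from the theory of noncommutative power sums (Fomin and Greene 1998, Bandlow et al.\ 2011; see Nguyen 2024 for the 0-Hecke algebra).

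Section~\ref{sec:review} collects the definitions. The formula on the ring is derived in section~\ref{sec:ring}. In section~\ref{sec:general} we construct the connected operators of a general diagram, and in section~\ref{sec:complete} we prove their completeness.

\section{Review of known results}
\label{sec:review}

In the multi-species ASEP, each site $i$ carries a label $\eta_i$. Two neighbouring labels are exchanged at rate $p$ if $\eta_i>\eta_{i+1}$ and at rate $q$ if $\eta_i<\eta_{i+1}$. The usual ASEP has two labels, and the TASEP has in addition $q=0$. We first restate this rule in terms of a root system. The standard facts on reflection groups used below can be found in (Humphreys 1990).

\subsection{Exclusion processes and root systems}

Consider a reduced irreducible crystallographic root system of rank $r\ge2$, whose roots are linear forms on a Euclidean space $V$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $\theta$ the highest root and $\alpha_0=-\theta$. The coroots $\alpha_i^\vee\in V$ obey a single linear relation,
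\begin{equation}
 \sum_{i=0}^r a_i\,\alpha_i^\vee=0,\qquad a_0=1,
 \label{labels}
\end{equation}
in which the $a_i$ are positive integers.

We denote the Weyl group by $\Gamma_0$ and the coroot lattice by $Q$. The affine Weyl group $\Gamma$ is generated by $\Gamma_0$ and by the translations $\tau_\mu:x\mapsto x-\mu$, with $\mu\in Q$. The linear part of $w\in\Gamma$ is written $\bar w$. The group $\Gamma$ is a Coxeter group, with generators $s_1,\dots,s_r$ and $s_0=\tau_{\alpha_0^\vee}s_\theta$ and with length function $\ell$. Let $m_{ij}$ be the order of $s_is_j$. The nodes $i$ and $j$ are joined in the affine diagram when $m_{ij}>2$.

A configuration is a point $\eta$ of a fixed $\Gamma_0$-orbit in $V$. The local jump operator $M_i$ generates the move $\eta\to\bar s_i\eta$, at rate $p_i$ if $\alpha_i(\eta)>0$ and at rate $q_i$ if $\alpha_i(\eta)<0$. The Markov operator is
\begin{equation}
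 M=\sum_{i=0}^r a_iM_i .
 \label{markov}
\end{equation}
Processes of this kind appear in (Lam 2015), (Cantini et al.\ 2016) and (Bufetov 2020). We assume throughout that we are in one of the two following cases.

(a) The root system is arbitrary, and $(p_i,q_i)=(p,q)$ for all $i$. The ring of $L\ge3$ sites is type $A_{L-1}$. There $V=\{\sum x_i=0\}\subset\mathbb{R}^L$, $\alpha_i=x_i-x_{i+1}$ with indices modulo $L$, and $a_i=1$.

(b) The type is $C_L$, with $\alpha_0=-2x_1$, $\alpha_L=2x_L$, $\alpha_i=x_i-x_{i+1}$ for $0<i<L$, and $a_i=1$. The bulk rates are $(p,q)$ and the four rates $p_0,q_0,p_L,q_L$ are arbitrary. This is the open segment. For $\eta_i=\pm1$ it is the usual ASEP between two reservoirs.

\subsection{The Hecke algebra}

The jump operators satisfy
\begin{equation}
 M_i^2=-(p_i+q_i)M_i,\qquad
 \underbrace{T_iT_jT_i\cdots}_{m_{ij}}=\underbrace{T_jT_iT_j\cdots}_{m_{ij}}\,,
 \qquad\hbox{where } T_i=M_i+p_i .
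 \label{hecke}
\end{equation}
From now on the $M_i$ are the generators of the complex algebra $\cA$ defined by these relations, the affine Hecke algebra. The rates may be any complex numbers. An identity in $\cA$ holds for every choice of species.

For each $w\in\Gamma$, choose a reduced expression and form the corresponding word in the $M_i$. These words are a basis of $\cA$, because they are related triangularly to the usual basis $T_w$ (Humphreys 1990, \S7.1). The \emph{degree} of an element is the smallest $d$ such that it is a combination of words of length at most $d$. The associated graded algebra is the nilCoxeter algebra $\cN$, which is also the algebra $\cA$ with all rates equal to zero. We write $N_i$ for its generators and $N_w$ for its basis. Thus $N_vN_w=N_{vw}$ if $\ell(vw)=\ell(v)+\ell(w)$, and $N_vN_w=0$ otherwise.

An element is \emph{connected} if it is a combination of words whose letters form connected subsets of the diagram.

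\subsection{Yang--Baxter relations}

Put $\kappa=p-q$, $\kappa_i=p_i-q_i$ and $E(z)=(e^{\kappa z}-1)/\kappa$, with $E(z)=z$ if $\kappa=0$. We define the formal series
\begin{equation}
 h_i(z)=e^{\kappa z}-\kappa_iE(z),\qquad g_i(2z)=\frac{E(2z)}{h_i(z)},
\end{equation}
\begin{equation}
 R_i(z)=\frac{1+g_i(z)T_i}{1+p_i\,g_i(z)}=1+\lambda_i(z)M_i,
 \qquad \lambda_i=\frac{g_i}{1+p_i\,g_i}=z+O(z^2).
\end{equation}
Note that $g_i=E$ when $\kappa_i=\kappa$. These series obey $R_i(z)R_i(-z)=1$ and
\begin{equation}
 R_i(\alpha_i)\,R_j(\bar s_i\alpha_j)\,R_i(\bar s_i\bar s_j\alpha_i)\cdots
 =R_j(\alpha_j)\,R_i(\bar s_j\alpha_i)\,R_j(\bar s_j\bar s_i\alpha_j)\cdots ,
 \label{ybe}
\end{equation}
with $m_{ij}$ factors on each side and all roots evaluated at $x\in V$. In case (a), this is the standard Baxterization of the Hecke algebra. It is stated for $m_{ij}=2,3,4,6$ in Proposition~1 of (Nakasuji and Naruse 2015), with $t_1=p$ and $t_2=-q$, and the case $\kappa=0$ follows by continuity. The inversion relation and the boundary relations of case (b) are checked in Appendix~A.

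It follows that the maps $X(x)\mapsto R_i(\alpha_i(x))X(\bar s_ix)$ define an action of $\Gamma$ on the ring $\cA[[x]]$ of formal series on $V$. Apply $w=s_{i_1}\cdots s_{i_n}$, reduced or not, to the constant series~$1$. The result
\begin{equation}
 Y_w(x)=R_{i_1}(\beta_1(x))\cdots R_{i_n}(\beta_n(x)),
 \qquad \beta_b=\bar s_{i_1}\cdots\bar s_{i_{b-1}}\alpha_{i_b},
 \label{yw}
\end{equation}
depends only on $w$, and
\begin{equation}
 Y_{vw}(x)=Y_v(x)\,Y_w(\bar v^{-1}x).
 \label{cocycle}
\end{equation}
In particular, the scattering operators $S_\mu=Y_{\tau_\mu}$ satisfy $S_{\mu+\nu}=S_\mu S_\nu$ and commute with each other.

\subsection{Transfer matrix on the ring}

On the ring we choose the unit of time so that $p+q=1$. For a proper subset $I$ of $\mathbb{Z}/L\mathbb{Z}$, let $M_I$ be the ring-ordered product of the $M_i$ with $i\in I$: the letter $M_i$ stands to the left of $M_{i+1}$ whenever both occur. The transfer matrix and the connected operators are given by
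\begin{equation}
 t(\lambda)=\sum_{I}\lambda^{|I|}M_I,\qquad
 \ln t(\lambda)=\sum_{k=1}^{L-1}\frac{\lambda^k}{k}F_k+O(\lambda^L).
 \label{deft}
\end{equation}
This is the definition of (Golinelli and Mallick 2007b), except that we omit the term in $\lambda^L$, which has no effect on these $F_k$. The coefficients of $t(\lambda)$ commute in $\cA$. A proof of this fact, independent of the next section, is contained in equation~(\ref{link}) below.

\section{The connected operators $F_k$ on the ring}
\label{sec:ring}

\subsection{Hook words}

A \emph{hook word} of width $n$ is a word
\begin{equation}
 W=M_{b_1}\cdots M_{b_s}\,M_n\,M_{c_1}\cdots M_{c_u},\qquad
 1\le b_1<\dots<b_s<n>c_1>\dots>c_u\ge1,
\end{equation}
in which each of $M_1,\dots,M_n$ occurs at least once. We write $|W|=s+u+1$ and $u(W)=u$. Such a word is built from $M_n$ by placing $M_i$, for $i=n-1,\dots,1$, on the left, on the right, or on both sides. The set $\cW_n$ of hook words of width $n$ thus has $3^{n-1}$ elements. The $2^{n-1}$ words without a repeated letter are the simple words of Golinelli and Mallick, and for them $u(W)$ is the number of inversions.

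The hook words of width $n<L$ and their translates are linearly independent in $\cA$. To see this, suppose that the part built from $M_{i+1},\dots,M_n$ is a reduced word for a permutation $w$ of $\{i+1,\dots,n+1\}$ that moves $i+1$. Then $s_iw$, $ws_i$ and $s_iws_i$ all move $i$, and their lengths are $\ell(w)+1$, $\ell(w)+1$ and $\ell(w)+2$. They send $i+1$ respectively to a larger number, to $i$ and to $i+1$. The permutation therefore determines the last choice made, and then $w$. By induction, distinct hook words are reduced expressions of distinct elements of $\Gamma$. Different translates have different sets of letters, and the independence follows.

\subsection{Opening the ring}

The derivation for the TASEP rests on the fact that simplifying a word never changes its set of letters. This fails when $pq\ne0$. We restore it by working in the algebra $\cF$ defined only by $M_i^2=-M_i$ and by the commutation of non-adjacent letters. We have $\cF=\bigoplus_J\cF_J$, where $\cF_J$ is spanned by the words whose set of indices is $J$, and $\cA$ is a quotient of $\cF$.

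Consider in $\cF[[\lambda]]$ the series $P=\lambda\,t'(\lambda)\,t(\lambda)^{-1}$. Its image in $\cA[[\lambda]]$ is $\sum_{k<L}\lambda^kF_k+O(\lambda^L)$. Its coefficients of order $k<L$ have components $P_J$ only for proper subsets $J$. By translation invariance, it suffices to compute $P_J$ when $L\notin J$. These components are unchanged by the homomorphism $M_L\mapsto0$ of $\cF$, which replaces $t(\lambda)$ by $(1+\lambda M_1)\cdots(1+\lambda M_{L-1})$.

Let $\bl=\lambda/(\lambda-1)$. Then
\begin{equation}
 \lambda+\bl=\lambda\bl,\qquad (1+\lambda M_i)^{-1}=1+\bl M_i,\qquad
 \lambda M_i(1+\bl M_i)=-\bl M_i .
 \label{bar}
\end{equation}
We introduce the linear maps
\begin{equation}
 \Psi_iX=(1+\lambda M_i)X(1+\bl M_i)-X
 =\lambda M_iX+\bl XM_i+\lambda\bl M_iXM_i .
 \label{psi}
\end{equation}
The Leibniz rule now gives
\begin{equation}
 P\big|_{M_L=0}=-\bl\sum_{n=1}^{L-1}(1+\Psi_1)\cdots(1+\Psi_{n-1})M_n .
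 \label{leibniz}
\end{equation}

\subsection{Explicit formula}

If $X$ commutes with $M_i$, then $\Psi_iX=0$. In the expansion of~(\ref{leibniz}), the only surviving terms are therefore $\Psi_m\Psi_{m+1}\cdots\Psi_{n-1}M_n$, with consecutive indices. Such a term lies in $\cF_J$ with $J=\{m,\dots,n\}$. Denoting by $\mathcal{T}$ the sum over the $L$ translates, we obtain
\begin{equation}
 \sum_{k<L}\lambda^kF_k=-\bl\;\mathcal{T}\sum_{n=1}^{L-1}\Psi_1\cdots\Psi_{n-1}M_n+O(\lambda^L).
 \label{gen}
\end{equation}
The three terms of~(\ref{psi}) are the three ways of adding a letter to a hook word. A word $W\in\cW_n$ with $u(W)=u$ has the weight
$-\bl^{\,u+1}\lambda^{|W|-u-1}=(-1)^u\lambda^{|W|}(1-\lambda)^{-u-1}$.
Extracting the coefficient of $\lambda^k$ gives our first result. \emph{For any asymmetry, any number of species and any $k<L$,}
\begin{equation}
 F_k=\mathcal{T}\sum_{n=1}^k\ \sum_{\substack{W\in\cW_n\\ |W|\le k}}
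 (-1)^{u(W)}\binom{k-|W|+u(W)}{u(W)}\,W .
 \label{fk}
\end{equation}
\emph{The words in this sum are connected and linearly independent in $\cA$.}

The coefficients do not depend on the rates. For instance,
\[
 F_3=\mathcal{T}\bigl(M_1+M_1M_2-2M_2M_1+[M_1,[M_2,M_3]]-M_1M_2M_1\bigr).
\]
For the TASEP with one species, the hook words with a repeated letter vanish and~(\ref{fk}) becomes the formula of Golinelli and Mallick.

\subsection{The case of a single species}

With one species there is the further relation $M_iM_{i\pm1}M_i=pq\,M_i$. Let us apply it at each step of the construction of a hook word. When $M_i$ is added, the current word contains $M_{i+1}$ exactly once and its other letters commute with $M_i$. Placing $M_i$ on both sides thus deletes $M_{i+1}$, leaves one letter $M_i$, and gives the weight $pq\,\lambda\bl$.

The result is a word $X$ with smallest index $1$ and no repeated letter, considered up to commutations. Let $l$ be its length and $u$ the number of indices $i$ such that $M_{i+1}$ stands to the left of $M_i$. Suppose that $v$ indices are missing between its extreme indices, and that they form $g$ maximal intervals, or gaps.

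The word $X$ arises from the width $n=l+j$ for each $j\ge v$, where $j$ counts the deleted letters. Given $X$ and $j$, all the choices are forced except at the last index of each gap. There both left and right are allowed, with total weight $\lambda+\bl=\lambda\bl$. The contribution to~(\ref{gen}) is
\[
 -\bl^{\,u+1}\lambda^{\,l-1-g-u}(\lambda\bl)^{g+j}(pq)^j
 =(-1)^{u+g+j}(pq)^j\frac{\lambda^{l+g+2j}}{(1-\lambda)^{u+g+j+1}} .
\]
Hence, for the partially asymmetric process and $k<L$,
\begin{equation}
 F_k=\mathcal{T}\sum_X\ \sum_{j=v}^{\lfloor (k-l-g)/2\rfloor}
 (-1)^{u+g+j}(pq)^j\binom{k-l+u-j}{u+g+j}\,X .
 \label{tl}
\end{equation}
The dependence on only four statistics of $X$ was observed by Nienhuis and Huijgen (2021).

\section{The connected operators $G_j$ of a root system}
\label{sec:general}

\subsection{Definition}

Let $f_1,\dots,f_r$ be homogeneous generators of the $\Gamma_0$-invariant polynomials on $V$, with rational values on $Q$. Their degrees are $e_j+1$, where $1=e_1<e_2\le\dots\le e_r$ are the exponents. We write $\partial_\mu$ for the derivative along $\mu$, and we normalize $f_1$ by $\partial_{\theta^\vee}f_1=\theta$. If $\mu_1,\dots,\mu_r$ is a basis of $Q$, the Jacobian $\Delta=\det(\partial_{\mu_b}f_j)$ is a non-zero multiple of the product of the positive roots (Humphreys 1990, \S3.13).

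We first show that, for each root $\beta$,
\begin{equation}
 S_{\beta^\vee}(x)=1\quad\hbox{on the hyperplane }\beta(x)=0 .
 \label{mirror}
\end{equation}
Any reflection of $\Gamma$ has the form $\sigma=ws_iw^{-1}$, and~(\ref{cocycle}) gives
\[
 Y_\sigma(x)=Y_w(x)\,R_i\bigl((\bar w\alpha_i)(x)\bigr)\,Y_w(\bar\sigma x)^{-1}.
\]
This equals $1$ when $\bar\sigma x=x$. The translation $\tau_{\beta^\vee}$ is a product of two reflections with linear part $s_\beta$, which proves~(\ref{mirror}).

The series $\ln S_\mu$ is additive in $\mu$. We claim that there are unique series $G_j(x)\in\cA[[x]]$ such that
\begin{equation}
 \ln S_\mu(x)=\sum_{j=1}^r \partial_\mu f_j(x)\;G_j(x)\qquad\hbox{for all }\mu\in Q .
 \label{defg}
\end{equation}
By Cramer's rule we must have $G_j(x)=\Delta_j/\Delta$, where $\Delta_j$ is obtained from $\Delta$ by replacing the $j$th column by $(\ln S_{\mu_b})_b$. On the hyperplane $\beta=0$, the combination of rows that corresponds to $\beta^\vee$ vanishes, by~(\ref{mirror}) and by the invariance of the $f_l$. So $\Delta_j$ is divisible by each positive root, and hence by $\Delta$. This proves the claim. We define
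\begin{equation}
 G_j=G_j(0)\in\cA,\qquad j=1,\dots,r .
\end{equation}

The $\Delta_j$ commute with each other, and $\Delta$ is a scalar that is not a zero divisor. Therefore the $G_j(x)$ commute, and so do the $G_j$.

Comparing the terms of lowest degree in $\Delta\,G_j(x)=\Delta_j$, we see that $G_j$ is a linear combination of the Taylor coefficients of order $e_j$ of the $\ln S_{\mu_b}$. The scalars in this combination do not depend on the rates. Besides, $\ln R_i(z)$ is $M_i$ times a series without constant term. By the Campbell--Hausdorff formula, $G_j$ is thus a combination of nested commutators of at most $e_j$ jump operators. A nested commutator vanishes unless its letters form a connected subset of the diagram. We conclude that \emph{the $G_j$ are commuting connected operators, and $G_j$ has degree at most $e_j$}.

\subsection{Explicit formula}

Choose $\rho\in V$ and $\mu\in Q$ such that $c=\partial_\mu f_j(\rho)\neq0$, while $\partial_\mu f_l(\rho)=0$ for all $l\ne j$ with $e_l\le e_j$. Such a $\mu$ exists for any rational $\rho$ with $\Delta(\rho)\ne0$. Equation~(\ref{defg}) gives $S_\mu(z\rho)=1+c\,z^{e_j}G_j+O(z^{e_j+1})$. If $\tau_\mu=s_{i_1}\cdots s_{i_n}$ and the $\beta_b$ are as in~(\ref{yw}), we find
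\begin{equation}
 G_j=\frac1c\,[z^{e_j}]\;
 \bigl(1+\lambda_{i_1}(z\beta_1(\rho))M_{i_1}\bigr)\cdots
 \bigl(1+\lambda_{i_n}(z\beta_n(\rho))M_{i_n}\bigr),
 \label{gj}
\end{equation}
where $[z^e]$ extracts the coefficient of $z^e$.

\subsection{The ring and the open segment}

On the ring we take $f_k=\sum_ix_i^{k+1}/(k+1)$ for $k=1,\dots,L-1$, and we write $\lambda(z)$ for the common value of the $\lambda_i(z)$. We prove in Appendix~B that
\begin{equation}
 \ln t(\lambda(z))=\sum_{k=1}^{L-1}z^kG_k+O(z^L).
 \label{link}
\end{equation}
Since $\lambda(z)=z+O(z^2)$, the operator $F_k$ equals $kG_k$ plus a linear combination of $G_1,\dots,G_{k-1}$.

On the open segment we take $f_j=\frac1j\sum_ix_i^{2j}$ for $j=1,\dots,L$. The translation attached to the $i$th unit vector $\varepsilon_i$ is $s_i\cdots s_{L-1}s_Ls_{L-1}\cdots s_1s_0s_1\cdots s_{i-1}$, so that
\begin{align*}
 S_{\varepsilon_i}(x)={}&R_i(x_i-x_{i+1})\cdots R_{L-1}(x_i-x_L)\;R_L(2x_i)\;
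 R_{L-1}(x_i+x_L)\cdots R_i(x_i+x_{i+1})\\
 &\times R_{i-1}(x_i+x_{i-1})\cdots R_1(x_i+x_1)\;R_0(2x_i)\;
 R_1(x_i-x_1)\cdots R_{i-1}(x_i-x_{i-1}).
\end{align*}
Let $\rho=(\frac12,\frac32,\dots,L-\frac12)$ and $\mu=\sum_{i\le j}n_i\varepsilon_i$, with $n_i=(-1)^{j-i}\binom{2j-1}{j-i}$. Then $\partial_\mu f_l(\rho)$ is the central difference of order $2j-1$ of $y^{2l-1}$ at $y=0$. It is $0$ for $l<j$ and $(2j-1)!$ for $l=j$. The connected operators of the open process, boundary terms included, are therefore
\begin{equation}
 G_j=\frac{1}{(2j-1)!}\,[z^{2j-1}]\prod_{i=1}^j S_{\varepsilon_i}(z\rho)^{\,n_i},
 \qquad j=1,\dots,L .
 \label{open}
\end{equation}

\section{Completeness of the connected operators}
\label{sec:complete}

\subsection{Leading terms}

Let $\varphi_j\in\cN$ be the leading term of $G_j$, that is, its class in degree $e_j$. The Taylor coefficients of order $d$ of $R_i(z)$ have degree at most $d$. Keeping their classes in degree $d$ replaces $R_i(z)$ by $1+zN_i$, and this operation respects products and logarithms. Hence $\varphi_j$ is the operator $G_j$ of the algebra with zero rates.

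Let $\cI=\sum_{i\ge1}\cN N_i$, a left ideal, and let $\cB$ be the commutative subalgebra of $\cN$ generated by the $\varphi_j$. We prove in Appendix~C that the $\varphi_j$ are algebraically independent and that
\begin{equation}
 G_1=M,\qquad \cN=\cB\oplus\cI .
 \label{split}
\end{equation}
The second identity is a form of the theorem of Peterson and Lam (Lam 2008), adapted to our generators. We shall now show that $\cB$ is the full commutant of $\varphi_1=\sum_ia_iN_i$ in $\cN$.

\subsection{A walk on the alcoves}

The hyperplanes $\beta(x)=k$, with $\beta$ a positive root and $k\in\mathbb{Z}$, cut $V$ into alcoves. If $\alc$ is the fundamental alcove, each alcove is $\alc_w=w^{-1}\alc$ for a unique $w\in\Gamma$. It is separated from $\alc$ by $\ell(w)$ hyperplanes, and its neighbour across the wall of type $i$ is $\alc_{s_iw}$. The action of $\Gamma$ preserves the types. We say that a crossing of the hyperplane $\beta=k$ is \emph{upward} if $\beta$ increases.

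Let $U$ be the vector space with the alcoves as a basis. We let $N_i$ send an alcove to its neighbour of type $i$ if the crossing is upward, and to $0$ otherwise. This is a degenerate form of the periodic module of Lusztig (1980).

The alcoves of the dominant chamber span a stable subspace $U_+$. They are the $\alc_w$ for which $w$ is shortest in $w\Gamma_0$, and the corresponding $N_w$ form a basis of $\cN/\cI$. From a dominant alcove, an upward crossing increases the length and stays in the chamber. A downward crossing either decreases the length or leaves the chamber. Thus $U_+$ is the module $\cN/\cI$, and by~(\ref{split})
\begin{equation}
 U_+=\cB\,\alc .
 \label{cyclic}
\end{equation}
The $N_i$ commute with the translations by $Q$, and any alcove can be translated into the dominant chamber. So $U$ is also an $\cN$-module. Moreover, an operator that commutes with the translations is determined by its restriction to $U_+$. We need three properties of $U$.

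\medskip
(i) \emph{The module $U$ is faithful.} Let $X=\sum_vc_vN_v$ with $c_w\neq0$. A generic segment from $\alc$ to $\alc_w$ crosses $\ell(w)$ walls, whose types give a reduced expression of $w$. Choose $\sigma\in\Gamma_0$ that makes the direction of this segment dominant. All the crossings then become upward, and $N_w(\sigma\alc)=\sigma\alc_w$. For $v\ne w$, the vector $N_v(\sigma\alc)$ is either $0$ or the different alcove $\sigma\alc_v$. Hence $X(\sigma\alc)\ne0$.

\medskip
(ii) \emph{An operator $Z$ on $U$ that preserves $U_+$, and that commutes with $\cB$ and with the translations, acts as an element of $\cB$.} Indeed, by~(\ref{cyclic}) we have $Z\alc=B\alc$ for some $B\in\cB$. Then $Z-B$ vanishes on $\cB\alc=U_+$, and therefore on $U$.

\medskip
(iii) \emph{Any alcove can be joined to some translate of any other alcove by upward crossings.} It suffices to translate the second alcove far in a strictly dominant direction and to follow a generic segment.

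\subsection{The commutant of the Markov operator}

Let $\cL=\CC[Q]$ be the ring of Laurent polynomials in the translations, and $K$ its field of fractions. The space $U$ is a free $\cL$-module of rank $n=|\Gamma_0|$. By (i), we may regard $\cN$ as an algebra of $n\times n$ matrices over $\cL$.

By (ii), the shift of all alcoves by a dominant vector of $Q$ acts as an element of $\cB$. Every element of the commutative ring of matrices generated by $\cL$ and $\cB$ is therefore the product of a translation and an element of $\cB$. Since $\cB$ is a polynomial ring, this ring has no zero divisors. Clearing denominators, the same is true of $K[\varphi_1]$.

It follows that the minimal polynomial $\pi$ of the matrix $\varphi_1$ over $K$ is irreducible. Its characteristic polynomial is then a power
\begin{equation}
 \chi=\pi^d .
 \label{power}
\end{equation}
Both polynomials are monic and $\cL$ is a unique factorization domain. By the lemma of Gauss, $\pi$ has its coefficients in $\cL$.

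We may thus set all the translations equal to $1$ in~(\ref{power}). The matrix $\varphi_1$ becomes a matrix with non-negative entries, indexed by the alcoves modulo $Q$; its transitions are those of the walk studied by Lam (2015). It is irreducible, by (iii) and because $a_i>0$. By the Perron--Frobenius theorem its characteristic polynomial has a simple root. This forces $d=1$.

The minimal and characteristic polynomials of $\varphi_1$ over $K$ therefore coincide, and every matrix that commutes with $\varphi_1$ belongs to $K[\varphi_1]$. In particular, an element of $\cN$ that commutes with $\varphi_1$ commutes with all of $\cB$. By (ii) and (i), it belongs to $\cB$.

We finally return to arbitrary rates. Let $X\in\cA$ be a non-zero element of degree $k$ that commutes with $M$. Its leading term commutes with $\varphi_1$. It is thus equal to $\Pi(\varphi_1,\dots,\varphi_r)$, where the polynomial $\Pi$ is homogeneous of degree $k$ for the weights $e_j$. The element $X-\Pi(G_1,\dots,G_r)$ commutes with $M=G_1$, and it is zero or has a smaller degree. By induction, $X$ is a polynomial in the $G_j$. This polynomial is unique, because a relation between the $G_j$ would give one between the $\varphi_j$.

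This proves our second result. \emph{In cases (a) and (b), for all values of the rates,}
\begin{equation}
 \{X\in\cA:\ XM=MX\}=\CC[G_1,\dots,G_r].
 \label{complete}
\end{equation}
\emph{The connected operators $G_1=M,G_2,\dots,G_r$ are algebraically independent, and their degrees are the exponents $e_1,\dots,e_r$.}

On the ring, equation~(\ref{link}) shows that the commutant is $\CC[F_1,\dots,F_{L-1}]$. Formula~(\ref{fk}) therefore exhausts the hierarchy: no independent conserved element of $\cA$ appears in degree $k\ge L$. On the open segment the generators are the $L$ operators~(\ref{open}). For the diagram of type $E_8$ there are eight generators, of degrees $1,7,11,13,17,19,23$ and $29$.

\section{Conclusion}

The formula for the connected operators of the TASEP remains true for every asymmetry and every number of species, once simple words are replaced by hook words. These operators freely generate the commutant of the Markov operator in the affine Hecke algebra. The range $k<L$ of the formula is the list of the exponents of $A_{L-1}$, and in this form the structure persists on the open segment and for the other root systems.

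Two limitations should be kept in mind. First, equation~(\ref{complete}) describes the conservation laws that follow from the relations~(\ref{hecke}). In a particular matrix representation, spectral degeneracies can produce additional commuting matrices. Second, the expressions~(\ref{gj}) and~(\ref{open}) contain cancellations, unlike~(\ref{fk}). Finding the analogue of the hook words near a reservoir remains an open problem.

\appendix

\section*{Appendix A: Proof of equation~(\ref{ybe}) at a boundary}

We have $T_i^2=\kappa_iT_i+p_iq_i$, and the definition of $h_i$ gives
\begin{equation}
 h_i(x)-e^{\kappa(x-y)}h_i(y)+\kappa_iE(x-y)=0 .
 \label{func}
\end{equation}
For $y=-x$ this reads $1/g_i(2x)+1/g_i(-2x)+\kappa_i=0$. The product $(1+g_i(z)T_i)(1+g_i(-z)T_i)$ is then a scalar, equal to its value at $T_i=p_i$. This proves $R_i(z)R_i(-z)=1$ for every node.

Let now $i$ be a boundary node in case (b), and $j$ its neighbour. We choose coordinates in which $\alpha_j=x-y$ and $\alpha_i=2y$, and we put
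\[
 a=E(x-y),\quad b=g_i(2x),\quad c=E(x+y),\quad d=g_i(2y).
\]
Equation~(\ref{ybe}) states that $(1+aT_j)(1+bT_i)(1+cT_j)(1+dT_i)$ equals the same product in reverse order. By the quadratic and braid relations, the difference of the two products is
\[
 (ab+ad+cd-bc+\kappa\,acd+\kappa_i\,abd)\,(T_jT_i-T_iT_j).
\]
We have $a+c+\kappa ac=E(2x)$ and $c-a=e^{\kappa(x-y)}E(2y)$. The scalar factor is therefore $bd$ times the left side of~(\ref{func}), and it vanishes.

\section*{Appendix B: Proof of equation~(\ref{link})}

We introduce the inhomogeneous transfer matrix
\[
 t(z;x)=\sum_I\Bigl(\prod_{i\in I}\lambda(z-x_{i+1})\Bigr)M_I ,
\]
where $I$ runs over the proper subsets of $\mathbb{Z}/L\mathbb{Z}$. At $z=x_j$ the weight of $M_{j-1}$ vanishes, and
\[
 t(x_j;x)=R_j(x_j-x_{j+1})\,R_{j+1}(x_j-x_{j+2})\cdots R_{j+L-2}(x_j-x_{j-1})=Y_{w_j}(x),
\]
with $w_j=s_js_{j+1}\cdots s_{j+L-2}$. We have $w_0w_1^{-1}=s_0s_\theta=\tau_{\alpha_0^\vee}$. By cyclic symmetry, $w_jw_{j+1}^{-1}=\tau_{\alpha_j^\vee}$ for all $j$. Equations~(\ref{cocycle}) and~(\ref{defg}) then give
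\[
 t(x_j;x)=\exp\Bigl(\sum_{k<L}(x_j^k-x_{j+1}^k)\,G_k(x)\Bigr)\,t(x_{j+1};x).
\]
Hence the series
\[
 C(z;x)=\exp\Bigl(-\sum_{k<L}z^kG_k(x)\Bigr)\,t(z;x)
\]
takes the same value $C(x)$ at $z=x_1,\dots,x_L$, and $C(0)=1$. The difference $C(z;x)-C(x)$ vanishes on $L$ distinct hyperplanes, so it is divisible by $\prod_j(z-x_j)$. Setting $x=0$, we get $C(z;0)=1+O(z^L)$, which is equation~(\ref{link}).

\section*{Appendix C: Proof of equation~(\ref{split})}

We work in $\cN$, where $R_i(z)=1+zN_i$. Let $\mathcal{P}$ be the ring of polynomials in $x\in V$ and in auxiliary variables $y_1,\dots,y_r$, with $\deg y_j=e_j$. These variables are suggested by the description of the homology of the affine Grassmannian in (Bezrukavnikov et al.\ 2005).

We let $\Gamma_0$ act on $x$ and fix the $y_j$. We let $\tau_\mu$ fix $x$ and send $y_j$ to $y_j+\zeta_j$, where $\zeta_j=\partial_\mu f_j(x)$. Since the $f_j$ are invariant, this defines an action of $\Gamma$ by graded automorphisms of $\mathcal{P}$.

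Each $s_i$ acts as the identity modulo $\alpha_i$. For $i=0$ this holds because $\alpha_0$ divides $\partial_{\alpha_0^\vee}f_j$. The operators
\[
 D_i=\alpha_i^{-1}(s_i-1)
\]
therefore preserve $\mathcal{P}$ and lower the degree by one. Such divided differences satisfy $D_i^2=0$ and the braid relations, as identities in the twisted group algebra of each dihedral subgroup (Kostant and Kumar 1986). So $N_v\mapsto D_v$ makes $\mathcal{P}$ an $\cN$-module.

If $Y_w=\sum_v\xi_v(x)N_v$, then $w$ acts on $\mathcal{P}$ as $\sum_v\xi_v(x)D_v$. This follows by induction from the parallel recursions
\[
 ws_i=w+(\bar w\alpha_i)\,wD_i,\qquad Y_{ws_i}=Y_w+(\bar w\alpha_i)\,Y_wN_i .
\]
For $X=\sum_vX_v(x)N_v\in\cN[[x]]$ and $\psi\in\mathcal{P}$, we define the finite sum
\[
 \langle X,\psi\rangle=\sum_vX_v(x)\,(D_v\psi)(x,0).
\]
Taking $w=\tau_\mu$, we get $\langle S_\mu,\psi\rangle=\psi(x,\zeta)$. We expand the left side with~(\ref{defg}) and the right side with Taylor's formula. In multi-index notation,
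\[
 \sum_{\mathbf n}\frac{\zeta^{\mathbf n}}{\mathbf n!}\,\langle G(x)^{\mathbf n},\psi\rangle
 =\sum_{\mathbf n}\frac{\zeta^{\mathbf n}}{\mathbf n!}\,(\partial_y^{\mathbf n}\psi)(x,0).
\]
Both sums are finite, because $G_j(x)$ involves only the $N_v$ with $\ell(v)\ge e_j$. The identity holds for all $\mu\in Q$, and hence as an identity of polynomials in $\mu$. As $\Delta\neq0$, the map $\mu\mapsto\zeta$ is an invertible linear change of variables over the field of fractions of $\CC[[x]]$. We may thus equate the coefficients of $\zeta^{\mathbf n}$. Setting $x=0$ afterwards, we obtain
\begin{equation}
 (\varphi^{\mathbf n}\psi)(0,0)=(\partial_y^{\mathbf n}\psi)(0,0).
 \label{pairing}
\end{equation}

The ideal $\cI$ annihilates every monomial $y^{\mathbf m}$. Equation~(\ref{pairing}) with $\psi=y^{\mathbf m}$ then shows that the monomials $\varphi^{\mathbf n}$ are linearly independent modulo $\cI$. Their generating function by degree is $\prod_j(1-z^{e_j})^{-1}$. By Bott's formula (Humphreys 1990, \S8.9), this product also equals $\sum z^{\ell(w)}$, summed over the shortest representatives of $\Gamma/\Gamma_0$. The latter sum is the generating function of $\cN/\cI$. Hence the $\varphi_j$ are algebraically independent and $\cN=\cB\oplus\cI$.

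Finally, the first-order terms of $\ln S_\mu$ are combinations of the $M_i$ whose coefficients do not depend on the rates. So $G_1=\sum_ic_iM_i$ and $\varphi_1=\sum_ic_iN_i$, with the same $c_i$. If $\psi$ is a linear form in $x$, then $D_i\psi=-\psi(\alpha_i^\vee)$, and~(\ref{pairing}) gives $\sum_ic_i\alpha_i^\vee=0$. If $\psi=y_1$, then $D_i\psi=\delta_{i0}$, and~(\ref{pairing}) gives $c_0=1$. By~(\ref{labels}), $c_i=a_i$ and $G_1=M$.

\section*{References}

\begin{itemize}

\item Bandlow J., Schilling A. and Zabrocki M., 2011,
{\em The Murnaghan--Nakayama rule for $k$-Schur functions},
J. Combin. Theory A {\bf 118} 1588.

\item Baseilhac P., Gainutdinov A. M. and Lemarthe G., 2025,
{\em Universal TT- and TQ-relations via centrally extended $q$-Onsager algebra},
arXiv:2511.15876.

\item Bezrukavnikov R., Finkelberg M. and Mirkovi\'c I., 2005,
{\em Equivariant homology and $K$-theory of affine Grassmannians and Toda lattices},
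Compos. Math. {\bf 141} 746.

\item Bufetov A., 2020,
{\em Interacting particle systems and random walks on Hecke algebras},
arXiv:2003.02730.

\item Cantini L., Garbali A., de Gier J. and Wheeler M., 2016,
{\em Koornwinder polynomials and the stationary multi-species asymmetric exclusion process with open boundaries},
arXiv:1607.00039.

\item Cherednik I., 1992,
{\em Quantum Knizhnik--Zamolodchikov equations and affine root systems},
Commun. Math. Phys. {\bf 150} 109.

\item Fendley P., Gehrmann S., Vernier E. and Verstraete F., 2025,
{\em XYZ integrability the easy way}, arXiv:2511.04674.

\item Fomin S. and Greene C., 1998,
{\em Noncommutative Schur functions and their applications},
Discrete Math. {\bf 193} 179.

\item Fukai K., 2024,
{\em Proof of completeness of the local conserved quantities in the one-dimensional Hubbard model},
J. Stat. Phys. {\bf 191} 70.

\item Fukai K. and Yamada K., 2026,
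{\em Matrix product operator representations for the local conserved quantities of the spin-1/2 XYZ chain},
arXiv:2601.09245.

\item Golinelli O. and Mallick K., 2007a,
{\em Family of commuting operators for the totally asymmetric exclusion process},
cond-mat/0612351.

\item Golinelli O. and Mallick K., 2007b,
{\em Connected operators for the totally asymmetric exclusion process},
arXiv:0704.0869.

\item Grabowski M. P. and Mathieu P., 1995,
{\em Structure of the conservation laws in integrable spin chains with short range interactions},
Ann. Phys. {\bf 243} 299.

\item Gruber J., 2026,
{\em Pseudo-centralizers in affine Hecke algebras}, arXiv:2607.00426.

\item Humphreys J. E., 1990,
{\em Reflection groups and Coxeter groups}, Cambridge University Press.

\item Kostant B. and Kumar S., 1986,
{\em The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$},
Adv. Math. {\bf 62} 187.

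\item Lam T., 2008,
{\em Schubert polynomials for the affine Grassmannian},
J. Amer. Math. Soc. {\bf 21} 259.

\item Lam T., 2015,
{\em The shape of a random affine Weyl group element and random core partitions},
Ann. Probab. {\bf 43} 1643.

\item Lusztig G., 1980,
{\em Hecke algebras and Jantzen's generic decomposition patterns},
Adv. Math. {\bf 37} 121.

\item Nakasuji M. and Naruse H., 2015,
{\em Yang--Baxter basis of Hecke algebra and Casselman's problem},
arXiv:1512.04485.

\item Nguyen D.-K., 2024,
{\em A generalization of the Murnaghan--Nakayama rule for $K$-$k$-Schur and $k$-Schur functions},
Int. Math. Res. Not.

\item Nienhuis B. and Huijgen O. E., 2021,
{\em The local conserved quantities of the closed XXZ chain},
arXiv:2104.01851.

\item Nozawa Y. and Fukai K., 2020,
{\em Explicit construction of local conserved quantities in the XYZ spin-1/2 chain},
Phys. Rev. Lett. {\bf 125} 090602.

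\item Yamada K. and Fukai K., 2023,
{\em Matrix product operator representations for the local conserved quantities of the Heisenberg chain},
arXiv:2306.03431.

\end{itemize}

\end{document}
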